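\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{coroa}{Corollary A}
\newtheorem*{corob}{Corollary B}
\newtheorem*{coroc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title{A short proof of the normality of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This note gives a short, self-contained proof of Ullery's theorem \cite{U} that secant varieties of sufficiently positive embeddings are normal. The argument needs neither a formula for a conormal bundle nor the theorem on formal functions, and it is valid in every characteristic.

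Fix a smooth projective variety $X$ of dimension $n\geq 1$ over an algebraically closed field, and a very ample line bundle $\cL$, so that
$$X\subset \PP(H^0(\cL))=\PP^r.$$
The lines joining pairs of points of $X$, together with their limits, sweep out the secant variety $\Sigma=\Sigma(X,\cL)$. The question of its normality goes back to Vermeire \cite{V}. The following three consequences of the main theorem, all due to Ullery and stated in characteristic zero, show its scope.

\begin{coroa}
If $X$ is a curve of genus $g$ and $\deg\cL\geq 2g+3$, then $\Sigma(X,\cL)$ is normal.
\end{coroa}

\begin{corob}
A canonical curve of Clifford index at least $3$ has normal secant variety.
\end{corob}

\begin{coroc}
If $\cL=\omega_X\otimes\cA^{\otimes(2n+2)}\otimes\cM$ with $\cA$ very ample and $\cM$ nef, then $\Sigma(X,\cL)$ is normal.
\end{coroc}

Recall that $\cL$ is \emph{$3$-very ample} if $H^0(\cL)\to H^0(\cL|_Z)$ is onto for every subscheme $Z\subset X$ of length $4$, and hence for every shorter one. In particular, no subscheme of length $4$ then lies in a plane. Write $m_x\subset\cO_X$ for the ideal of a point $x$.

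\begin{thmd}[Ullery]
Assume that $\cL$ is $3$-very ample and that the multiplication maps
$$\Sym^i H^0(\cL\otimes m_x^2)\longrightarrow H^0(\cL^{\otimes i}\otimes m_x^{2i})$$
are onto for all $x\in X$ and all $i>0$. Then $\Sigma(X,\cL)$ is normal.
\end{thmd}

Like the proof in \cite{U}, ours uses the standard $\PP^1$-bundle $B$ mapping onto $\Sigma$, and filters functions on $B$ by their order of vanishing along a fiber $F$. Ullery quotes the structure of $B\to\Sigma$ from Bertram \cite{B} and Vermeire \cite{V}. She then computes the conormal bundle of $F$, splits it, determines its sections, and applies the theorem on formal functions. Later work \cite{CS,ENP} relies on the same conormal bundle. A different approach \cite{CLPS,CP} uses vanishing theorems on Hilbert schemes, and treats sufficiently positive or adjoint line bundles rather than those of Theorem D.

Our main point is that the normal bundle need not be computed. Its general fiber is visible: it is spanned by $T_xX$ and the direction of a secant line through $x$. So its total space maps properly and birationally onto a cone over the projection of $X$ from the tangent space at $x$. The hypothesis of Theorem D makes this cone normal, so every function on the normal bundle comes from the cone, and Nakayama's lemma finishes the proof. This replaces Lemmas 2.2--2.4 of \cite{U}. The results of Bertram and Vermeire are replaced by a single piece of linear algebra on a scheme of length at most four. Apart from the basic description of $X^{[2]}$, the only theorem we quote in the proof is the finiteness of $H^0$ on a projective scheme.

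Several of the ideas have antecedents. Lemma \ref{fibers} is known \cite{B,V}; our proof is a version for families of the apolarity argument that a point has a unique minimal spanning scheme (compare \cite{BGL} and \cite[Theorem D]{CLPS}). Mapping the normal bundle of a fiber onto a tangent cone is Kempf's method \cite{K}. Lemma \ref{criterion} combines it with a direct proof of \cite[Lemma 2.1]{U}, and is akin to Hironaka's lemma \cite[III.9.12]{H}. The link between tangent cones to secant varieties and tangential projections is found in Ciliberto--Russo \cite[Theorem 3.1]{CR}. For curves, Ein, Niu and Park \cite[Theorem 3.2]{ENP2} determine these tangent cones, using normality and the conormal bundle as inputs.

\section{The geometry of the secant variety}

Points of $\PP^r$ are nonzero linear forms on $H^0(\cL)$ up to scale. The Hilbert scheme $X^{[2]}$ of length two subschemes of $X$ is a smooth projective variety of dimension $2n$, and its universal subscheme is the blow-up of $X\times X$ along the diagonal. Each $\xi\in X^{[2]}$ spans a line $\langle\xi\rangle=\PP(H^0(\cL|_\xi))$, and these lines form a $\PP^1$-bundle
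$$B=\{(\xi,p): p\in\langle\xi\rangle\}\subset X^{[2]}\times\PP^r.$$
Thus $B$ is a smooth projective variety of dimension $2n+1$, and the projection $f:B\to\PP^r$ has image $\Sigma$. For $x\in X$, the fiber of the universal subscheme over $x$ is
$$F_x=\{(\xi,x): x\in\xi\}\cong\Bl_xX,$$
a smooth irreducible subvariety of $B$ of dimension $n$.

\begin{lem}\label{fibers}
Let $\cL$ be $3$-very ample and $p\in\Sigma$. The scheme-theoretic fiber $f^{-1}(p)$ is a reduced point if $p\notin X$, and is $F_p$ if $p\in X$.
\end{lem}

\begin{proof}
Let $T\subset f^{-1}(p)$ be a subscheme of length two. We claim that $p\in X$ and $T\subset F_p$.

The embedding $T\subset X^{[2]}\times\{p\}$ gives a nonconstant family $\xi_T\subset X\times T$. The scheme $\xi_T$ has length $4$, so its scheme-theoretic image $Z\subset X$ has length at most $4$. After trivializing $\cL|_Z$, we therefore have a surjection $H^0(\cL)\to\cO_Z$. Let $J\subset\cO_Z\otimes\cO_T$ be the ideal of $\xi_T$, and let $\varphi$ be a linear form on $H^0(\cL)$ representing $p$. That $T$ lies in $B$ means that $\varphi\otimes1$ factors as
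$$H^0(\cL)\otimes\cO_T\twoheadrightarrow\cO_Z\otimes\cO_T\twoheadrightarrow\cO_{\xi_T}\longrightarrow\cO_T.$$
Hence $\varphi$ descends to $\cO_Z$, and $\varphi\otimes 1$ kills $J$.

Let $\eta\subset Z$ be the nonempty subscheme with ideal $K=\{s\in\cO_Z:\varphi(s\,\cO_Z)=0\}$. Write an element of $J$ as $s_1\otimes a_1+s_2\otimes a_2$, where $a_1,a_2$ is a basis of $\cO_T$. Multiplying it by arbitrary elements of $\cO_Z$ and applying $\varphi\otimes1$, we find that $s_1,s_2\in K$. So $J\subset K\otimes\cO_T$, that is,
$$\eta\times T\subset\xi_T.$$
Since the family is nonconstant, the inclusion is strict, and $\eta$ has length one. Then $K=\ker\varphi$, so the point $\eta\in X$ is $p$, and the inclusion says that $T\subset F_p$. This proves the claim.

If $p\notin X$, the fiber has no subscheme of length two, so it is a reduced point. If $p\in X$, the fiber has the same points and the same tangent spaces as its smooth subscheme $F_p$. It is therefore smooth, and equal to $F_p$.
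\end{proof}

\section{Proof of the main theorem}

From now on $\cL$ is $3$-very ample. Fix $p\in\Sigma$. By Lemma \ref{fibers}, the scheme $F=f^{-1}(p)$ is smooth and irreducible. Let $N$ be the total space of its normal bundle in $B$. At each point of $F$ the kernel of $df$ is the tangent space to $F$, so $df$ embeds $N$ as a subbundle of $F\times T_p\PP^r$. Projecting to the second factor, we get a projective morphism
$$\nu:N\longrightarrow C\subset T_p\PP^r$$
onto a closed subvariety $C$. We first show that this cone controls the normality of $\Sigma$ at $p$. We use twice that the regular functions on a projective scheme over a finitely generated algebra form a finite module over that algebra \cite[II.5.19]{H}.

\begin{lem}\label{criterion}
If $C$ is normal and $\nu$ is birational, then $\Sigma$ is normal at $p$.
\end{lem}

\begin{proof}
Choose an affine chart $\Spec R\subset\PP^r$ containing $p$, with preimage $U\subset B$. Let $\fm\subset R$ be the ideal of $p$, so that $\cI=\fm\cO_U$ is the ideal of $F$, and put $M_j=H^0(U,\cI^j)$ for $j\geq0$. The domain $M_0$ is integrally closed because $U$ is smooth, and its subring $f^*R$ is the coordinate ring of $\Sigma\cap\Spec R$. It suffices to show that the two agree after localizing at $\fm$.

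The ring $H^0(\cO_N)$ is finite over the normal ring $H^0(\cO_C)$ and has the same fraction field, so the two are equal. In other words, the pullback of polynomial functions from $T_p\PP^r$ to $N$,
$$\bigoplus_j\fm^j/\fm^{j+1}\longrightarrow\bigoplus_j H^0(\cI^j/\cI^{j+1}),$$
is onto. Hence $M_j=f^*(\fm^j)+M_{j+1}$, and by induction
\begin{equation}\label{dense}
M_0=f^*R+M_j\qquad\text{for all } j.
\end{equation}

The relative spectrum of $\bigoplus\cI^j$ is closed in $U\times_{\Spec R}\Spec\bigoplus\fm^j$, so it is projective over $\bigoplus\fm^j$. Its ring of functions $\bigoplus M_j$ is therefore a finite module over $\bigoplus\fm^j$. For $j$ larger than the degrees of its generators we have $M_j\subset\fm M_0$. Now \eqref{dense} gives $M_0=f^*R+\fm M_0$. As $M_0$ is a finite $R$-module, Nakayama's lemma completes the proof.
\end{proof}

Next we identify $C$ when $p=x\in X$. Let $\Lambda\subset\PP^r$ be the embedded tangent space to $X$ at $x$. Projection from $\Lambda$ gives the rational map $\tau$ on $X$ defined by $H^0(\cL\otimes m_x^2)$. Its target is the space of $(n+1)$-planes containing $\Lambda$, or equivalently of one-dimensional subspaces of $T_x\PP^r/T_xX$. Let $Y$ be the closure of the image of $\tau$, and $\widehat Y\subset T_x\PP^r/T_xX$ the affine cone over $Y$.

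\begin{lem}\label{cone}
For $p=x\in X$, we have $C\cong\Aff^n\times\widehat Y$, and $\nu$ is birational.
\end{lem}

\begin{proof}
If $\zeta\subset X\setminus\{x\}$ has length two, then $\langle\zeta\rangle$ misses $\Lambda$. Otherwise it would meet a tangent line $\langle\xi\rangle$ with $\xi$ supported at $x$, and the length $4$ scheme $\xi\cup\zeta$ would lie in a plane. Hence $\tau$ is defined on $X\setminus\{x\}$ and separates points and tangent vectors there. In particular $\tau:X\dashrightarrow Y$ is birational.

For $y\in X\setminus\{x\}$, let $N_y\subset T_x\PP^r$ be the fiber of $N$ at $(\{x,y\},x)$. It is the image of $df$ at that point, and has dimension $n+1$. It contains $T_xX$, because $x'\mapsto(\{x',y\},x')$ is a section of $f$ over $X\setminus\{y\}$. It also contains the direction of the line $\langle x,y\rangle$, onto which $f$ maps a fiber of $B\to X^{[2]}$ isomorphically. Since $y\notin\Lambda$, these span $N_y$. Thus
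$$N_y/T_xX=\tau(y).$$
The fibers $N_y$ fill a dense open subset of $N$, so $C$ is the preimage of $\widehat Y$ in $T_x\PP^r$, which is isomorphic to $\Aff^n\times\widehat Y$. If $[v]\in Y$ denotes the image of a general $v\in C$, then $v\mapsto(\tau^{-1}[v],v)$ is a rational inverse of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem D]
We check the hypotheses of Lemma \ref{criterion} at each $p\in\Sigma$. If $p\notin X$, then $F$ is a point and $\nu$ is an isomorphism of vector spaces. If $p=x\in X$, then by Lemma \ref{cone} we only need $\widehat Y$ to be normal. Its coordinate ring is the subalgebra of $\bigoplus_i H^0(\cL^{\otimes i})$ generated by $H^0(\cL\otimes m_x^2)$. By hypothesis this is
$$\bigoplus_{i\geq0} H^0(X,\cL^{\otimes i}\otimes m_x^{2i})=\bigoplus_{i\geq0} H^0\big(\Bl_xX,(b^*\cL(-2E))^{\otimes i}\big),$$
where $b:\Bl_xX\to X$ is the blow-up and $E=b^{-1}(x)$. The right side is the ring of regular functions on a smooth variety, namely the total space of the dual of $b^*\cL(-2E)$. So it is integrally closed.
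\end{proof}

\section{Corollaries}

For completeness we recall from \cite[\S3]{U} how the corollaries follow, in characteristic zero. The maps in Theorem D are onto whenever $b^*\cL(-2E)$ is normally generated. On a curve this bundle is $\cL(-2x)$.

\begin{proof}[Proof of Corollary A]
For every effective divisor $D$ of degree $4$ we have $H^1(\cL(-D))=0$, so $\cL$ is $3$-very ample. Line bundles of degree at least $2g+1$ are normally generated \cite{M}, and $\cL(-2x)$ is one of them.
\end{proof}

\begin{proof}[Proof of Corollary B]
The curve has no $g^1_4$, so Riemann--Roch shows that $\omega_X$ is $3$-very ample. Thus $\omega_X(-2x)$ is very ample, of degree $2g-4$ and with $h^1=1$. By \cite[Theorem 1]{GL}, a very ample line bundle of degree at least $2g+1-2h^1-\Cliff(X)$ is normally generated. Here that bound is at most $2g-4$.
\end{proof}

\begin{proof}[Proof of Corollary C]
If $n=1$, then Corollary A applies unless $(X,\cL)=(\PP^1,\cO(2))$, in which case $\Sigma=\PP^2$. Let $n\geq2$. The bundle $\omega_X\otimes\cA^{\otimes(n+2)}\otimes\cM$ is very ample \cite[Example 1.8.23]{L}, so $\cL$ is a product of three very ample bundles. Such a product is $3$-very ample \cite{HTT}. Moreover
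$$b^*\cL(-2E)=\omega_{\Bl_xX}\otimes\big(b^*\cA^{\otimes2}(-E)\big)^{\otimes(n+1)}\otimes b^*\cM$$
is the product of the canonical bundle, the $(n+1)$-st power of a very ample bundle, and a nef bundle. On a smooth projective $n$-fold other than $\PP^n$, every such product is normally generated \cite[Theorem 1]{EL}.
\end{proof}

\end{document}
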